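\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ratrk}{rat.rk}
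\DeclareMathOperator{\gr}{gr}

\title{The curve criterion for regular singular stratified bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract.} We study regular singularities of stratified bundles on smooth varieties in positive characteristic, with no hypothesis on the monodromy and without resolution of singularities. We prove that regular singularity is preserved by all pullbacks, and that it can be tested on curves when the base field is uncountable. Over a countable field, we show that this test fails on every smooth quasi-affine variety of dimension at least two. This answers a question of Kindler.
\end{quote}

\tableofcontents

\section{Introduction}
On a smooth variety $X$ over an algebraically closed field $k$, a stratified bundle is a coherent $\sO_X$-module with an action of the full ring of differential operators. In characteristic $0$ this is a vector bundle with a flat connection, and a theorem of Deligne says that it is regular singular if and only if its pullback to every curve is so \cite[II.4.1]{Deligne}.

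In characteristic $p>0$, Gieseker defined regular singularities with respect to a normal crossings compactification \cite{Gieseker}. As such compactifications are not known to exist, Kindler \cite{Kindler} asks instead for a logarithmic extension along every divisor at infinity, on every model of $X$. He proves the analogue of Deligne's criterion for bundles with \emph{finite monodromy}, by reducing it to the comparison between the different notions of tame ramification due to Kerz and Schmidt \cite{KerzSchmidt}. He leaves open whether the criterion holds for arbitrary stratified bundles (see \cite[\S 8]{Kindler}, and \cite{KindlerThesis} for partial results that assume resolution of singularities).

Both implications of the criterion are at stake in this question, and the purpose of this article is to decide both. The first one always holds, and not only for curves:

\begin{theoremintro}[Theorem \ref{thm:pullback}]\label{intro:pullback}
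Let $k\subseteq K$ be algebraically closed fields of characteristic $p>0$, and let $E$ be a regular singular stratified bundle on a smooth $k$-variety $X$. Then for every smooth $K$-variety $Y$ and every $k$-morphism $\varphi\colon Y\to X$, the stratified bundle $\varphi^*E$ is regular singular.
\end{theoremintro}

This is straightforward if $X$ has a normal crossings compactification. In general, a curve may run into a singular point of every known compactification, while the hypothesis on $E$ only concerns divisors. Alterations do not remove the difficulty, since a wild cover of the curve can hide an irregular singularity. We replace a divisor at infinity of $Y$ by a valuation of higher rank on $k(X)$, in the spirit of the chain-tameness of \cite{KerzSchmidt}. This valuation is Abhyankar, so by a theorem of Knaf and Kuhlmann \cite{KK} it can be uniformized with no extension of $k(X)$. On the resulting chart, the logarithmic lattices along the boundary divisors fit together into a module that can be pulled back to $Y$.

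\medskip
The second implication depends on the size of the field. We allow the test curves to be defined over an extension $K$ of $k$, the main case being $K=k$.

\begin{theoremintro}[Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $k\subseteq K$ be as above, and let $E$ be a stratified bundle on a smooth $k$-variety $X$ of dimension $d$. Assume that $k$ is uncountable, or that $\trdeg_kK\geq d-1$. Then $E$ is regular singular if and only if $\varphi^*E$ is regular singular for every smooth $K$-curve $C$ and every $k$-morphism $\varphi\colon C\to X$.
\end{theoremintro}

Let $x,y_1,\dots,y_{d-1}$ be coordinates in which $x=0$ is a divisor at infinity. A very general curve $y=\text{constant}$ controls the poles of the operators $x^j\partial_x^{(j)}$, and one has to deduce a bound for the poles of the infinitely many operators $\partial_y^{(b)}$. The operators $x^j\partial_x^{(j)}$ are of multiplicative type, so they diagonalize on the graded pieces of a stable lattice. The pole order of $\partial_y^{(b)}$ is then forced to be a difference of two exponents, and these form a finite set (Proposition \ref{prop:normal}).

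The hypothesis on the fields is optimal in every dimension:

\begin{theoremintro}[Theorem \ref{thm:countable}]\label{intro:countable}
Let $k\subseteq K$ be as above, and let $X$ be a smooth quasi-affine $k$-variety of dimension $d$. Assume that $k$ is countable and that $\trdeg_kK\leq d-2$. Then there is a stratified bundle of rank two on $X$ that is not regular singular, and whose pullback to every smooth $K$-curve is trivial.
\end{theoremintro}

Putting the three statements together for $K=k$, we obtain: \emph{Deligne's criterion holds for all stratified bundles on all smooth $k$-varieties if and only if $k$ is uncountable.} For instance it fails on the affine plane over $\overline{\bF}_p$, for a bundle defined over $\bF_p$ (Example \ref{ex:plane}).

\begin{remark}[Characteristic $0$]
The size of the field plays no role in characteristic $0$, because a connection is described by finitely many matrices. In positive characteristic there is one new matrix for each power of $p$, and a test curve must be general with respect to all of them. For an algebraic treatment of Deligne's criterion, which also goes through transversal curves, see \cite{Andre}.
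\end{remark}

\begin{remark}[Monodromy in families]
A dichotomy between countable and uncountable fields is already known for a different problem: whether a family of stratified bundles with finite monodromy on the closed fibres has finite monodromy on the generic fibre \cite{EsnaultLanger, Battiston}. Our counterexample adapts the diagonal construction of Battiston \cite{Battiston}, and describes unipotent bundles by sequences of functions as in \cite{MvdP}. Note that Theorem \ref{intro:criterion} does not reprove Kindler's theorem over countable fields, where Theorem \ref{intro:countable} shows that some hypothesis on $E$ is needed.
\end{remark}

The article is organized as follows. In Section \ref{sec:prelim} we fix our conventions, collect the basic properties of logarithmic lattices, and recall the uniformization theorem that we use. We study pullbacks in Section \ref{sec:pullback}. We prove the curve criterion in Section \ref{sec:criterion}, and construct the counterexamples in Section \ref{sec:countable}.

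\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notations}
Throughout, $k\subseteq K$ are algebraically closed fields of characteristic $p>0$. Every definition given over $k$ also applies over $K$.
\begin{enumerate}
\item A \emph{variety} is an integral separated scheme of finite type over the base field. A \emph{curve} is a variety of dimension one.
\item A \emph{divisorial valuation} of a function field $F/k$ is the order of vanishing along a prime divisor on a normal $k$-variety with function field $F$. The ring of a valuation $v$ is denoted by $\sO_v$, and its residue field by $\kappa(v)$. If $v$ is divisorial and $M$ is a finite-dimensional $F$-vector space, a \emph{lattice} is a finitely generated $\sO_v$-submodule that spans $M$. A subset of $M$ is \emph{bounded} if it is contained in a lattice.
\item A \emph{chart} over $k$ is an integral domain $R$, given as a localization of an \'etale $k[x_1,\dots,x_d]$-algebra. We call the $x_i$ \emph{coordinates}. As $k$ is perfect, the local ring of a smooth variety at any point, closed or not, is a chart, and any regular system of parameters can be completed to a system of coordinates. For the ring of a divisorial valuation we always take $x_1$ to be a uniformizer.
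\item The ring $\sD_R$ of $k$-linear differential operators of a chart is a free $R$-module on the divided derivatives $\partial^{(a)}$, $a\in\bN^d$, which satisfy $\partial^{(a)}(x^n)=\binom{n}{a}x^{n-a}$ \cite[16.11.2]{EGA}. An operator is determined by its restriction to $k[x_1,\dots,x_d]$. So identities between operators can be checked on monomials.
\item A \emph{stratified bundle} on a smooth variety is a vector bundle with a compatible action of the sheaf of differential operators. (Local freeness is automatic for coherent modules.) We use the same term over a chart, in particular over a function field. A stratified bundle is \emph{trivial} if it is a direct sum of copies of the structure sheaf.
\item If $X$ is a $k$-variety and $Y$ is a $K$-variety, a $k$-morphism $\varphi\colon Y\to X$ is the same as a $K$-morphism $Y\to X_K$. For $X,Y$ smooth and $E$ a stratified bundle on $X$, the pullback $\varphi^*E$ is a stratified bundle relative to $K$.
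\end{enumerate}

\subsection{Logarithmic operators and lattices}
Let $R$ be a chart with coordinates $x_1,\dots,x_d$. Fix $0\leq r\leq d$ and put $h=x_1\cdots x_r$. The \emph{logarithmic operators} along $h$ are
$$\delta^{(a)}=x_1^{a_1}\cdots x_r^{a_r}\,\partial^{(a)},\qquad a\in\bN^d.$$
The product of two of them is an $\bF_p$-linear combination of logarithmic operators. Indeed, $x_i^j\partial_i^{(j)}$ multiplies $x_i^n$ by $\binom{n}{j}$, and a product of binomial polynomials in $n$ is an integral combination of binomial polynomials; for $i>r$ we have $\partial_i^{(j)}\partial_i^{(l)}=\binom{j+l}{j}\partial_i^{(j+l)}$.

Let $N$ be a stratified bundle over $R[1/h]$. For $f\in R[1/h]$ and $m\in N$, consider the Taylor series in the variables $s=(s_1,\dots,s_d)$:
$$\tau(f)=\sum_a\delta^{(a)}(f)s^a,\qquad T(m)=\sum_a\delta^{(a)}(m)s^a.$$
Then $\tau$ is a ring homomorphism that maps $R$ into $R[[s]]$, with $\tau(x_i)=x_i(1+s_i)$ for $i\leq r$ and $\tau(x_i)=x_i+s_i$ for $i>r$. The Leibniz rule reads
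\begin{equation}\label{eqn:Leibniz}
T(fm)=\tau(f)T(m).
\end{equation}
A submodule is called \emph{stable} if every $\delta^{(a)}$ preserves it. Over the ring of a divisorial valuation we take $r=1$, and we write
$$\theta_j=x_1^j\partial_1^{(j)}\qquad(j\geq0).$$

\begin{lemma}\label{lem:bounded}
Let $v$ be a divisorial valuation of $F/k$, and let $M$ be a stratified bundle over $F$ with basis $e_1,\dots,e_n$. Let $\mathcal{P}$ be either the family $\{\delta^{(a)}\}_a$ or the family $\{\theta_j\}_j$. Then $M$ has a lattice preserved by $\mathcal{P}$ if and only if the set $\{Pe_i\mid P\in\mathcal{P},\ 1\leq i\leq n\}$ is bounded.
\end{lemma}
\begin{proof}
If $\mathcal{P}$ preserves a lattice $\Lambda$, then by \eqref{eqn:Leibniz} it preserves $x_1^{-c}\Lambda$ for every $c$. For $c$ large this lattice contains the $e_i$, hence all the $Pe_i$. Conversely, assume that the set is bounded. Its $\sO_v$-span is finitely generated and contains the $e_i$, so it is a lattice. It is preserved by $\mathcal{P}$, because of \eqref{eqn:Leibniz} and because the $\bF_p$-span of $\mathcal{P}$ is closed under products.
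\end{proof}

Now let $v'$ be a divisorial valuation of a function field $F'/K$. Choose coordinates on $\sO_{v'}$, and denote the associated Taylor series by $\tau'$ and $T'$, in variables $s'$. Let $\psi\colon R[1/h]\to F'$ be a homomorphism of $k$-algebras. Define series $\sigma_i\in F'[[s']]$ without constant term by
\begin{equation}\label{eqn:sigma}
\tau'(\psi x_i)=
\begin{cases}
\psi(x_i)(1+\sigma_i)&\text{if }i\leq r,\\
\psi(x_i)+\sigma_i&\text{if }i>r.
\end{cases}
\end{equation}
The stratification of the pullback $N\otimes_\psi F'$ is given by the chain rule
\begin{equation}\label{eqn:chain}
T'(m\otimes1)=\sum_a\big(\delta^{(a)}(m)\otimes1\big)\,\sigma_1^{a_1}\cdots\sigma_d^{a_d}.
\end{equation}

\begin{lemma}\label{lem:pullback}
Keep the notations above. Assume that $\psi(R)\subseteq\sO_{v'}$, and let $\Lambda\subseteq N$ be a finitely generated stable $R$-submodule with $\Lambda[1/h]=N$. Then the $\sO_{v'}$-span $\Lambda'$ of the image of $\Lambda$ is a stable lattice of $N\otimes_\psi F'$.
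\end{lemma}
\begin{proof}
Clearly $\Lambda'$ is a lattice. We check that the $\sigma_i$ have coefficients in $\sO_{v'}$. For $i>r$ this holds because $\psi(x_i)\in\sO_{v'}$. For $i\leq r$ the element $\psi(x_i)$ is non-zero, so it can be written $\epsilon t^n$, where $\epsilon$ is a unit and $t$ is the first coordinate of $\sO_{v'}$. Then
$$1+\sigma_i=\frac{\tau'(\epsilon)}{\epsilon}(1+s'_1)^n\in\sO_{v'}[[s']].$$
By \eqref{eqn:chain}, the series $T'(m\otimes1)$ has coefficients in $\Lambda'$ for every $m\in\Lambda$. By \eqref{eqn:Leibniz}, the same holds for $T'(m')$ for every $m'\in\Lambda'$.
\end{proof}

Taking $K=k$ and $\psi$ the identity, we see that the stability of a lattice does not depend on the coordinates. So we can make the following definition.

\begin{definition}\label{def:rs}
Let $E$ be a stratified bundle on a smooth $k$-variety $X$ with function field $F$, and let $E_F$ be its generic fibre. We say that $E$ is \textbf{regular singular at} a divisorial valuation $v$ of $F/k$ if $E_F$ has a stable $\sO_v$-lattice. We say that $E$ is \textbf{regular singular} if this holds at every $v$.
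\end{definition}

Lattices along several divisors can be assembled as follows.

\begin{lemma}\label{lem:glue}
Let $R$ be a local ring of a smooth $k$-variety, with fraction field $F$. Choose coordinates such that $x_1,\dots,x_r$ belong to a regular system of parameters, and put $h=x_1\cdots x_r$. Let $N$ be a stratified bundle over $R[1/h]$. Assume that for each $i\leq r$ there is a stable $R_{(x_i)}$-lattice $\Lambda_i\subset N\otimes F$. Then
$$\Lambda=N\cap\Lambda_1\cap\dots\cap\Lambda_r$$
is a finitely generated stable $R$-module, and $\Lambda[1/h]=N$.
\end{lemma}
\begin{proof}
Each logarithmic operator along $h$ is an $R$-multiple of a logarithmic operator along $x_i$. So it preserves $\Lambda_i$ for every $i$, as well as $N$. Hence $\Lambda$ is stable.

Choose a finitely generated $R$-submodule $N_0\subseteq N$ with $N_0[1/h]=N$. Since $N$ is projective, we may replace $N_0$ by its double dual and assume that it is reflexive. For $c$ large we have
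$$h^c(N_0)_{(x_i)}\subseteq\Lambda_i\subseteq h^{-c}(N_0)_{(x_i)}\qquad(i\leq r).$$
A reflexive module is the intersection of its localizations at the primes of height one. Therefore $h^cN_0\subseteq\Lambda\subseteq h^{-c}N_0$, and the lemma follows.
\end{proof}

\begin{remark}[Comparison with Kindler's definition]
In \cite{Kindler} one considers all open immersions $X\subseteq\bar X$ with $\bar X$ smooth, not necessarily proper, and with strict normal crossings boundary. One requires each time that $E$ extends to a torsion-free coherent module on $\bar X$ with an action of the logarithmic operators. This is equivalent to Definition \ref{def:rs}. Indeed, such an extension localizes to stable lattices along the boundary components, and the formula of Lemma \ref{lem:glue} produces an extension from such lattices. Every divisorial valuation with no centre on $X$ is a boundary component of some $\bar X$. A valuation with a centre on $X$ imposes no condition, by Lemma \ref{lem:pullback} with $r=0$.
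\end{remark}

\subsection{Abhyankar valuations}
Let $F/k$ be a function field and let $w$ be a valuation of $F$, trivial on $k$. We write $\ratrk w$ for the rational rank of its value group. For a subfield $k\subseteq F_0\subseteq F$ and $w_0=w|_{F_0}$, Abhyankar's inequality states that
$$(\ratrk w-\ratrk w_0)+\trdeg_{\kappa(w_0)}\kappa(w)\leq\trdeg_{F_0}F.$$
One calls $w$ an \emph{Abhyankar valuation} if equality holds for $F_0=k$. Applying the inequality to $F/F_0$ and to $F_0/k$, we see that the restriction of an Abhyankar valuation to a subfield is again Abhyankar.

We will use the following result. Its original statement assumes that the residue field is separable over $k$, which is automatic here.

\begin{theorem}[{\cite[Theorem 1.1]{KK}}]\label{thm:KK}
Let $w$ be an Abhyankar valuation of a function field $F/k$, and let $Z\subset\sO_w\setminus\{0\}$ be a finite set. Then there is a local ring $R$ of a smooth $k$-variety with function field $F$, dominated by $\sO_w$, and a regular system of parameters of $R$, such that every element of $Z$ is the product of a unit of $R$ and of a monomial in these parameters with non-negative exponents.
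\end{theorem}

\section{Pullbacks}\label{sec:pullback}
In this section we prove Theorem \ref{intro:pullback}.

\begin{theorem}\label{thm:pullback}
Let $E$ be a regular singular stratified bundle on a smooth $k$-variety $X$. Let $Y$ be a smooth $K$-variety, and let $\varphi\colon Y\to X$ be a $k$-morphism. Then $\varphi^*E$ is regular singular.
\end{theorem}
\begin{proof}
Write $F=k(X)$ and $F'=K(Y)$, and fix a divisorial valuation $v'$ of $F'/K$. We must produce a stable $\sO_{v'}$-lattice in the generic fibre of $\varphi^*E$. Let $\xi\in X$ be the image of the generic point of $Y$, so that $\kappa(\xi)\subseteq F'$. Let $v$ be the restriction of $v'$ to $\kappa(\xi)$. We divide the proof in three steps.

\medskip
\textsc{Step 1: A valuation on $F$.}

\begin{claim}\label{claim:Abhyankar}
The valuation $v$ is an Abhyankar valuation of $\kappa(\xi)/k$.
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
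Realize $v'$ by a smooth prime divisor $D'$ on a smooth affine $K$-variety $U'$ with function field $F'$. The pair $(U',D')$, together with finitely many generators of the field $\kappa(\xi)/k$, descends to a pair $(U_1,D_1)$ over a subfield $k_1\subseteq K$ that is finitely generated over $k$. Then $F_1=k_1(U_1)$ is a function field over $k$ that contains $\kappa(\xi)$. The restriction of $v'$ to $F_1$ is the order of vanishing along $D_1$. Its value group is $\bZ$, and its residue field $k_1(D_1)$ has transcendence degree $\trdeg_kF_1-1$ over $k$. So it is an Abhyankar valuation of $F_1/k$, and the same holds for its restriction $v$.
\end{proof}

Let $c$ be the dimension of the regular local ring $\sO_{X,\xi}$. A regular system of parameters defines, by taking successive orders of vanishing, a valuation $u$ of $F$ with value group $\bZ^c$. Its ring dominates $\sO_{X,\xi}$ and has residue field $\kappa(\xi)$. Let $w$ be the composite of $u$ and $v$: by definition, $\sO_w$ is the preimage of $\sO_v$ under $\sO_u\to\kappa(\xi)$. By Claim \ref{claim:Abhyankar},
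$$\ratrk w+\trdeg_k\kappa(w)=c+\ratrk v+\trdeg_k\kappa(v)=c+\trdeg_k\kappa(\xi)=\dim X.$$
Thus $w$ is an Abhyankar valuation of $F/k$. The homomorphism
$$\psi\colon\sO_u\longrightarrow\kappa(\xi)\subseteq F'$$
maps $\sO_w$ into $\sO_{v'}$.

\medskip
\textsc{Step 2: A chart at infinity.} Let $\Spec A\subseteq X$ be an affine neighbourhood of $\xi$, and let $a_1,\dots,a_n$ be non-zero generators of the $k$-algebra $A$. Then $A\subseteq\sO_u$, and $\psi|_A$ is the homomorphism induced by $\varphi$.

If all the $a_i$ belong to $\sO_w$, put $g=1$. Otherwise put $g=1/a_{i_0}$, where $w(a_{i_0})$ is minimal. In the latter case $a_{i_0}\notin\sO_w$. Since $\sO_w$ contains the maximal ideal of $\sO_u$, the element $a_{i_0}$ is a unit of $\sO_u$. So in both cases
$$g,\ ga_1,\dots,ga_n\in\sO_w\qquad\text{and}\qquad\psi(g)\neq0.$$

Apply Theorem \ref{thm:KK} to these $n+1$ elements. We obtain a local ring $R\subseteq\sO_w$ of a smooth variety with function field $F$, which contains all of them. After reordering its parameters, we have $g=\epsilon x_1^{m_1}\cdots x_r^{m_r}$ with $\epsilon\in R^\times$ and $m_i>0$. Put $h=x_1\cdots x_r$. Then
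$$A\subseteq R[1/g]=R[1/h],\qquad\psi(R)\subseteq\sO_{v'},\qquad\psi(h)\neq0.$$
In particular $\psi$ is defined on $R[1/h]$.

\medskip
\textsc{Step 3: The lattice.} Let $N$ be the pullback of $E$ along $\Spec R[1/h]\to\Spec A$. Its generic fibre is $E_F$. Each $R_{(x_i)}$ with $i\leq r$ is the ring of a divisorial valuation of $F/k$, so by hypothesis it admits a stable lattice in $E_F$. By Lemma \ref{lem:glue}, there is a finitely generated stable $R$-module $\Lambda$ with $\Lambda[1/h]=N$. By Lemma \ref{lem:pullback}, it spans a stable $\sO_{v'}$-lattice of $N\otimes_\psi F'$. As $\psi|_A$ is induced by $\varphi$, the stratified bundle $N\otimes_\psi F'$ is the generic fibre of $\varphi^*E$. This completes the proof.
\end{proof}

\begin{remark}[Fundamental groups]
Regular singular stratified bundles form a Tannakian category \cite{Kindler}. By Theorem \ref{thm:pullback}, the associated fundamental group scheme is functorial for all morphisms of pointed smooth $k$-varieties.
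\end{remark}

\section{Testing on curves}\label{sec:criterion}
Next we prove Theorem \ref{intro:criterion}. We first show that regularity along a divisor can be read in a single transversal direction, and then we restrict to curves in that direction.

\subsection{The transversal direction}

\begin{proposition}\label{prop:normal}
Let $v$ be a divisorial valuation of $F/k$, and let $x,y_1,\dots,y_{d-1}$ be coordinates on $\sO_v$ with $v(x)=1$. Let $M$ be a stratified bundle over $F$. If $M$ has a lattice preserved by the operators $\theta_j=x^j\partial_x^{(j)}$ for all $j\geq0$, then $M$ has a stable lattice.
\end{proposition}
\begin{proof}
We may assume that $M\neq0$. Let $\Lambda$ be the given lattice, and write $\theta(s)=\sum_j\theta_js^j$. The following identities are immediate on monomials:
\begin{enumerate}
\item the $\theta_j$ commute with each other, and $\theta_j^p=\theta_j$;
\item $\theta(s)\circ x=(1+s)\,x\circ\theta(s)$;
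\item each $\partial_y^{(b)}$ commutes with $x$ and with every $\theta_j$.
\end{enumerate}

By (b), the $\theta_j$ preserve $x^i\Lambda$ for every $i\in\bZ$. So they act on the finite-dimensional $\kappa(v)$-vector space $\gr^i=x^i\Lambda/x^{i+1}\Lambda$. This action is $\kappa(v)$-linear by the Leibniz rule, since $\theta_j(\sO_v)\subseteq x\sO_v$ for $j\geq1$. By (a), the $\theta_j$ are simultaneously diagonalizable on $\gr^i$, with eigenvalues in $\bF_p$. We record a system of eigenvalues $(\lambda_j)_j$ by the series $\sum_j\lambda_js^j$, and we let
$$\Sigma_i\subset1+s\bF_p[[s]]$$
be the finite set of series that occur in $\gr^i$. By (b) we have $\Sigma_i=(1+s)^i\Sigma_0$. Since $1+s$ has infinite order in the group $1+s\bF_p[[s]]$, the set
$$S=\{c\in\bZ\mid\Sigma_0\cap\Sigma_{-c}\neq\emptyset\}$$
is finite. It contains $0$. Let $c_0$ be its largest element.

\begin{claim}\label{claim:poles}
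For every $b\in\bN^{d-1}$ we have $\partial_y^{(b)}(\Lambda)\subseteq x^{-c_0}\Lambda$.
\end{claim}
\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}
Write $P=\partial_y^{(b)}$, and assume that $P(\Lambda)\neq0$. By the Leibniz rule, $P(\Lambda)$ lies in the $\sO_v$-span of the elements $\partial_y^{(b')}(e)$, where $b'\leq b$ and $e$ runs through a basis of $\Lambda$. So it is bounded, and there is a smallest $c\in\bZ$ such that $P(\Lambda)\subseteq x^{-c}\Lambda$.

By (c) we have $P(x\Lambda)\subseteq x^{-c+1}\Lambda$. Hence $P$ induces an additive map $\gr^0\to\gr^{-c}$ that commutes with the $\theta_j$. This map is non-zero by minimality of $c$, so it does not vanish on some simultaneous eigenvector. The eigenvalues lie in $\bF_p$ and the map is $\bF_p$-linear. Therefore the image of this vector is an eigenvector with the same eigenvalues. It follows that $c\in S$, and so $c\leq c_0$.
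\end{proof}

Every logarithmic operator is of the form $\partial_y^{(b)}\theta_j$. By Claim \ref{claim:poles}, all of them map $\Lambda$ into $x^{-c_0}\Lambda$. We conclude by Lemma \ref{lem:bounded}.
\end{proof}

The decomposition of $\gr^0$ used above is Gieseker's decomposition by exponents \cite{Gieseker}.

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let $E$ be a stratified bundle on a smooth $k$-variety $X$ of dimension $d$. Assume that $k$ is uncountable, or that $\trdeg_kK\geq d-1$. Then the following are equivalent:
\begin{enumerate}
\item $E$ is regular singular;
\item $\varphi^*E$ is regular singular for every smooth $K$-curve $C$ and every $k$-morphism $\varphi\colon C\to X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is a special case of Theorem \ref{thm:pullback}. Assume (b), and let $v$ be a divisorial valuation of $F=k(X)$. Realize $v$ by a prime divisor $D$ on a normal model $U$ of $F$. Shrinking $U$ around the generic point of $D$, we may assume that:
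\begin{itemize}
\item $U$ is affine, with \'etale coordinates $x,y_1,\dots,y_{d-1}$, and $D=\{x=0\}$;
\item $U\setminus D$ is an open subset of $X$, over which $E$ has a basis $e=(e_1,\dots,e_n)$.
\end{itemize}
Define matrices $A_j$, with entries in $\sO(U)[1/x]$, by $\theta_j(e)=eA_j$. For each $j$ with $A_j\neq0$, let $n_j\in\bZ$ be the pole order of $A_j$ along $D$. The leading term
$$B_j=(x^{n_j}A_j)|_D$$
is a non-zero matrix of regular functions on the variety $D$.

There is a point $z\in D(K)$ at which none of the $B_j$ vanishes. Indeed, if $k$ is uncountable, then $D(k)$ is not covered by countably many proper closed subsets. If $\trdeg_kK\geq d-1$, then $k(D)$ embeds into $K$ over $k$, and such an embedding defines a suitable point.

The morphism $y=(y_1,\dots,y_{d-1})\colon U_K\to\bA^{d-1}_K$ is smooth of relative dimension one. Let $\bar C$ be the connected component of the fibre through $z$. It is a smooth $K$-curve on which $x$ is an \'etale coordinate, and a uniformizer at $z$. Put $C=\bar C\setminus\{x=0\}$, and let $\varphi\colon C\to X$ be the natural morphism.

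The $y_i$ are constant on $C$. So in \eqref{eqn:sigma} we have $\sigma_1=s'_1$ and $\sigma_i=0$ for $i>1$. By \eqref{eqn:chain}, the operator $\theta_j$ of the curve acts on the basis $\varphi^*e$ through the matrix $A_j|_C$. Since $B_j(z)\neq0$, this matrix has pole order exactly $n_j$ at $z$.

By (b), the bundle $\varphi^*E$ is regular singular at $z$. So the $n_j$ are bounded above, by Lemma \ref{lem:bounded} on the curve. By Lemma \ref{lem:bounded} at $v$, the space $E_F$ has an $\sO_v$-lattice preserved by all the $\theta_j$. Proposition \ref{prop:normal} now shows that $E$ is regular singular at $v$.
\end{proof}

\begin{corollary}
A stratified bundle $E$ on a smooth $k$-variety $X$ is regular singular if and only if its base change to $X_K$ is so.
\end{corollary}
\begin{proof}
One implication is Theorem \ref{thm:pullback}. Conversely, assume that $E_K$ is regular singular. Choose an algebraically closed extension $K'$ of $K$ of infinite transcendence degree. Every $k$-morphism from a $K'$-curve to $X$ factors through $X_K$. By Theorem \ref{thm:pullback} for $K\subseteq K'$, the pullback of $E$ to every smooth $K'$-curve is regular singular. We conclude by Theorem \ref{thm:criterion} for $k\subseteq K'$.
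\end{proof}

\begin{example}[Transversality is not enough]
In the proof of Theorem \ref{thm:criterion} it matters that the curve is a fibre of a fixed smooth projection. Let $E$ be the direct image of the trivial bundle along the Artin--Schreier cover $w^p-w=y/x^p$ of $\bG_m\times\bA^1$. On the line $y=c\neq0$ the cover is isomorphic to $w^p-w=c^{1/p}/x$, which is wildly ramified at $x=0$. So $E$ is not regular singular on this line \cite{Kindler}. On the other hand, along the curve $y=c-c^{1/p}x^{p-1}$ we have
$$\frac{y}{x^p}=\Big(\frac{c^{1/p}}{x}\Big)^p-\frac{c^{1/p}}{x},$$
and the cover splits. Thus through every point of the divisor $x=0$, over every extension $K$, there passes a transversal curve on which $E$ is trivial.
\end{example}

\section{Countable fields}\label{sec:countable}
Finally we prove Theorem \ref{intro:countable}, using extensions of the trivial bundle by itself.

\begin{construction}\label{constr}
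Let $X$ be a smooth variety, and let $\mathbf{f}=(f_n)_{n\geq0}$ be a sequence of regular functions on $X$. Put
$$G_N=\sum_{n<N}f_n^{p^n},\qquad E_{\mathbf f}=\sO_Xe_1\oplus\sO_Xe_2,\qquad e_2^{(N)}=e_2-G_Ne_1.$$
We let a differential operator $P$ of order $<p^N$ act on $E_{\mathbf f}$ by
$$P\big(ae_1+be_2^{(N)}\big)=P(a)e_1+P(b)e_2^{(N)}.$$
Such an operator is linear over $p^N$-th powers, and $G_{N'}-G_N$ is a $p^N$-th power for $N'\geq N$. So the formula does not depend on $N$. Taking $N$ large, we see that it is compatible with sums and products of operators. Hence $E_{\mathbf f}$ is a stratified bundle. We record three properties.
\begin{enumerate}
\item If $P$ has order $<p^N$ and $P(1)=0$, then $P(e_1)=0$ and $P(e_2)=P(G_N)e_1$.
\item For every morphism $\varphi$ from a smooth variety, $\varphi^*E_{\mathbf f}=E_{\varphi^*\mathbf f}$. This follows from (a) and the chain rule.
\item If $f_n=0$ for all $n\geq N$, then $E_{\mathbf f}$ is trivial, with horizontal basis $e_1,e_2^{(N)}$.
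\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:irregular}
In the notations of Construction \ref{constr}, let $v$ be a divisorial valuation of $k(X)$. Assume that the $m_n=-v(f_n)$ are positive integers prime to $p$, and that they form a non-decreasing sequence. Then $E_{\mathbf f}$ is not regular singular at $v$.
\end{lemma}
\begin{proof}
Choose coordinates on $\sO_v$, with uniformizer $x$. The integers $p^nm_n$ are strictly increasing, so $G_{n+1}=\epsilon x^{-p^nm_n}$ for some $\epsilon\in\sO_v^\times$. We have $\theta(s)(\epsilon)\equiv\epsilon$ modulo $x$. Therefore
$$x^{p^nm_n}\,\theta(s)(G_{n+1})\equiv\epsilon\,(1+s)^{-p^nm_n}=\epsilon\,(1+s^{p^n})^{-m_n}\pmod{x}.$$
The coefficient of $s^{p^n}$ on the right-hand side is the unit $-m_n\epsilon$. Thus
$$\theta_{p^n}(e_2)=\theta_{p^n}(G_{n+1})\,e_1$$
has a pole of order exactly $p^nm_n$. These orders are unbounded, and we conclude by Lemma \ref{lem:bounded}.
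\end{proof}

\begin{theorem}\label{thm:countable}
Assume that $k$ is countable, and let $X$ be a smooth quasi-affine $k$-variety of dimension $d\geq1$. Then there is a stratified bundle $E$ of rank two on $X$ such that:
\begin{enumerate}
\item $E$ is not regular singular, and
\item $\varphi^*E$ is trivial for every smooth $K$-variety $Y$ and every $k$-morphism $\varphi\colon Y\to X$ whose image is not dense.
\end{enumerate}
If $\trdeg_kK\leq d-2$, then (b) applies to all smooth $K$-curves.
\end{theorem}
\begin{proof}
The ring $\sO(X)$ is countable, and its fraction field is $k(X)$. Let $g_0,g_1,\dots$ be an enumeration of its non-zero elements.

Choose a non-constant function $t\in\sO(X)$. It has a pole on a normal projective model of $X$, so there is a divisorial valuation $v$ with $v(t)<0$. A uniformizer of $v$ is a quotient of two elements of $\sO(X)$. At least one of them, say $q$, has valuation prime to $p$. Put
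$$f_n=q\cdot\big(g_0\cdots g_n\,t^{l_n}\big)^p,$$
where the integers $l_n\geq0$ are chosen inductively so that the sequence $-v(f_n)$ is positive and increasing. We have $v(f_n)\equiv v(q)$ modulo $p$. So $E=E_{\mathbf f}$ satisfies (a), by Lemma \ref{lem:irregular}.

Let $\varphi$ be as in (b). Since $X$ is quasi-affine, some $g_N$ vanishes on the closure of the image of $\varphi$. Then $\varphi^*f_n=0$ for all $n\geq N$. By properties (b) and (c) of Construction \ref{constr}, the bundle $\varphi^*E$ is trivial.

Finally, let $Y$ be a $K$-curve, and let $\xi\in X$ be the image of its generic point. Then $\kappa(\xi)\subseteq K(Y)$ has transcendence degree at most $1+\trdeg_kK$ over $k$. If $\trdeg_kK\leq d-2$, it follows that $\xi$ is not the generic point of $X$. So the image of $\varphi$ is not dense.
\end{proof}

\begin{example}\label{ex:plane}
Let $X=\bA^2_{x,y}$ over $\overline{\bF}_p$. Let $Q_n$ be the product of all non-zero polynomials of degree at most $n$ in $\bF_p[x,y]$, and put $f_n=xQ_n^p$. The pole order of $f_n$ along the line at infinity is $1+p\deg Q_n$, and every curve in $X$ lies in the zero locus of $Q_n$ for $n$ large. Thus $E_{\mathbf f}$ is defined over $\bF_p$ and is trivial on every curve, but it is not regular singular along the line at infinity.
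\end{example}

\begin{remark}[Formal arcs]
Even when $k$ is countable, a variety of positive dimension has uncountably many $k((t))$-points, and the diagonal argument above does not apply to them. We do not know whether regular singularity can be tested on formal punctured discs over every algebraically closed field.
\end{remark}

\end{document}
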